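\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\G{\mathbb G}
\def\U{\mathbb U}
\def\M{\mathbb M}
\def\OM{\widetilde{\M}}
\def\OA{\Omega_*}
\def\OB{\Omega_+}
\def\OC{\Omega_{-,4}}
\def\RN{\R^2_{>}}
\def\RS{\R^2_{<,+}}
\def\tU{\widetilde U}
\def\cP{\mathcal P}
\def\cV{\mathcal V}
\def\cS{\mathcal S}
\def\He{\mathrm{Hess}\,}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\title{The Carnot-Carath\'eodory distance on $2$-step groups\\ by completing squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We give an elementary proof of H.-Q. Li's formula for the Carnot-Carath\'eodory distance on $2$-step groups. Expanding a horizontal path in a Fourier series and completing squares shows that Li's reference function is the Lagrangian dual function of the energy minimization problem. This one identity replaces the heat kernel, Varadhan's formula, Loewner's theorem and the method of stationary phase. As an application, we obtain a short solution of the Gaveau-Brockett problem on the free group $N_{3,2}$, which needs no prior knowledge of the cut locus.

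\section{Introduction}

This article concerns the exact value of the sub-Riemannian distance $d(g)$ from the identity to a point $g$ of a $2$-step group. The question goes back to Gaveau \cite{G77} and Brockett \cite{B82}; for Heisenberg groups see also \cite{BGG00}. In \cite{Li21}, Li attached to each $g$ an explicit function $\phi(g;\cdot)$ on a bounded convex open set $\OA$. He proved that this function is concave, that it is bounded above by $d(g)^2$, and that its maximum equals $d(g)^2$ whenever the maximum is attained in $\OA$.

In that proof, concavity comes from Loewner's theorem. The bound comes from a contour shift in the integral formula for the heat kernel, followed by Varadhan's formula. Equality comes from stationary phase or from a separate spectral computation of the geodesics. The later works \cite{LZ21a,LZ21b,LMZ23} build on this method, and we know of no earlier proof for general $2$-step groups that avoids the heat kernel.

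We work directly with paths. Let $E(c)$ be the energy of a path $c$ from $0$ to $x$ in the first layer, and let $T(c)$ be the vertical endpoint of its horizontal lift. We show, by completing squares, that
\[
\phi((x,t);\tau)=\min_c\big\{E(c)+4\,\tau\cdot(t-T(c))\big\},\qquad \tau\in\OA .
\]
The three assertions above can be read off from this formula.

On the free group $N_{3,2}$ there is an open set of points for which the relevant critical point of $\phi(g;\cdot)$ lies outside $\OA$. Three proofs of the distance formula at these points are known to us. The one in \cite[\S 11]{Li21} is a continuation argument which uses the cut locus, taken from \cite{MM17}. The one in \cite[\S 7]{LZ21a} starts from Li's description of the normal geodesics, and the one in \cite{LMZ23} uses heat kernel asymptotics. Here a second variation in two Fourier modes locates the critical point. The map which determines it is then shown to be injective from the signs of four partial derivatives, in place of the Jacobian estimate and Hadamard's theorem used in \cite{Li21}.

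The tools are classical. The Fourier expansion is that of Hurwitz's proof of the isoperimetric inequality \cite{H02} and of L\'evy's area formula \cite{L51}. Agrachev, Gentile and Lerario \cite{AGL15} study $2$-step groups through the quadratic map $T$ and its Fourier modes. The phase of the heat kernel is interpreted as an action in \cite{BGG96}. Closest to our formula are the minimax expressions announced by Li and Zhang \cite{LZ21b}, where $\phi$ is an infimum over finitely many auxiliary vectors; their argument goes through the heat kernel and Bessel functions. The theorems below are those of \cite{Li21}, and our contribution is their proof. We do not recover the heat kernel asymptotics which Li's method also gives.

The results are stated in Section \ref{s2}. Section \ref{s3} contains the basic identity, and Section \ref{s4} deduces the distance formula from it. Section \ref{s5} treats normal geodesics and the cut locus, and Section \ref{s6} treats $N_{3,2}$.

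\section{Notations and statement of results}\label{s2}

Fix linearly independent real skew-symmetric $q\times q$ matrices $U^{(1)},\dots,U^{(m)}$, and write $\langle\U x,x'\rangle:=(\langle U^{(j)}x,x'\rangle)_{1\le j\le m}$. The group $\G$ is $\R^q\times\R^m$ with identity $o=(0,0)$ and product
\[
(x,t)\cdot(x',t')=\big(x+x',\ t+t'+\tfrac12\langle\U x,x'\rangle\big).
\]
For $\tau\in\R^m$ put $\tU(\tau):=\sum_j\tau_jU^{(j)}$ and $U(\tau):=i\,\tU(\tau)$.

Let $\cP_x$ be the affine space of paths $c\in H^1([0,1];\R^q)$ with $c(0)=0$ and $c(1)=x$, and set
\[
E(c):=\int_0^1|\dot c|^2\,ds,\qquad T(c):=\frac12\int_0^1\langle\U c,\dot c\rangle\,ds .
\]
We identify $c$ with its horizontal lift, which joins $o$ to $(x,T(c))$. The Carnot-Carath\'eodory distance from $o$ to $g=(x,t)$ is given by
\begin{equation}\label{dist}
d(g)^2=\min\{E(c);\ c\in\cP_x,\ T(c)=t\},
\end{equation}
and the minimizers are the shortest geodesics, run at constant speed. The only facts from sub-Riemannian geometry that we use are that this minimum exists and that $d$ is continuous; see \cite[Chapter 3]{ABB20}.

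A \emph{normal geodesic with parameter $\theta\in\R^m$} is a solution of
\begin{equation}\label{ode}
\ddot c=2\,\tU(\theta)\,\dot c,\qquad c(0)=0.
\end{equation}
Its endpoint $(c(1),T(c))$ is denoted by $\exp(\dot c(0),2\theta)$, and the map $\exp$ is smooth. A normal geodesic is \emph{abnormal} if it has two different parameters, that is, if $\tU(v)\dot c\equiv0$ for some $v\ne0$.

As in \cite{Li21}, let
\[
\OA:=\{\tau;\ \|U(\tau)\|<\pi\}\ \subset\ \cV:=\{\tau;\ \text{no }k\pi,\ k\in\N^*,\text{ is an eigenvalue of }U(\tau)\}.
\]
Both sets are open, and $\OA$ is bounded and convex. The \emph{reference function} of $g=(x,t)$ is
\[
\phi(g;\tau):=\langle U(\tau)\cot U(\tau)\,x,x\rangle+4\,t\cdot\tau,\qquad\tau\in\cV .
\]
Let $\OM$ be the set of $g$ for which $\phi(g;\cdot)$ has a critical point in $\OA$, and $\M$ the set of $g$ for which it has a nondegenerate one there. For $\tau\in\cV$ define $c_\tau$ by
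\begin{equation}\label{ctau}
c_\tau(0)=0,\qquad \dot c_\tau(s)=\frac{U(\tau)}{\sin U(\tau)}\,e^{(2s-1)\tU(\tau)}x .
\end{equation}

\subsection{Basic results}

The main theorem consists of Proposition 2.1, Theorems 2.1, 2.2 and 2.6, and the distance and uniqueness assertions of Theorem 2.5 in \cite{Li21}.

\begin{theo}\label{T1}
Let $g=(x,t)\in\G$.

(1) The function $\phi(g;\cdot)$ is smooth and concave on $\OA$, and $d(g)^2\ge\sup_{\OA}\phi(g;\cdot)$.

(2) If $\theta\in\OA$ is a critical point of $\phi(g;\cdot)$, degenerate or not, then $c_\theta$ is the unique shortest geodesic from $o$ to $g$, and
\[
d(g)^2=\phi(g;\theta)=\max_{\OA}\phi(g;\cdot)=\Big|\frac{U(\theta)}{\sin U(\theta)}\,x\Big|^2 .
\]

(3) If $g$ belongs to the closure of $\OM$, then $d(g)^2=\sup_{\OA}\phi(g;\cdot)$.
\end{theo}

\subsection{Normal geodesics, structure of $\M$ and cut locus}

Let $\cS$ be the largest open set on which $d^2$ is smooth, and $\mathrm{Cut}_o:=\cS^c$. The next statement contains Theorems 2.3, 2.4, 2.7 and the rest of Theorem 2.5 in \cite{Li21}.

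\begin{theo}\label{T2}
(1) Let $\theta\in\cV$. There is a normal geodesic with parameter $\theta$ from $o$ to $g$ if and only if $\theta$ is a critical point of $\phi(g;\cdot)$. This geodesic is then $c_\theta$, and its squared length is $\phi(g;\theta)=\big|\frac{U(\theta)}{\sin U(\theta)}x\big|^2$.

(2) For a critical point $\theta\in\OA$ of $\phi(g;\cdot)$, the following are equivalent: (a) $\theta$ is degenerate; (b) $c_\theta$ is abnormal; (c) $\phi(g;\cdot)$ has another critical point in $\OA$.

(3) The set $\M$ is open and contained in $\cS$. If $\M$ is dense in $\G$, then $\mathrm{Cut}_o=\M^c$.
\end{theo}

\subsection{The group $N_{3,2}$}

Here $q=m=3$ and $\tU(\tau)y=y\times\tau$. Up to symmetries (see Section \ref{s6}), every point is of the form $(0,t)$ or
\[
g_u:=\big(e_1,\tfrac14(u_1,u_2,0)\big),\qquad u=(u_1,u_2),\quad u_1,u_2\ge0 .
\]
Let $\vartheta_1$ be the root of $\tan r=r$ in $(\pi,\frac32\pi)$. Define $\Psi(r^2):=(1-r\cot r)/r^2$ and
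\[
\Lambda(v):=\nabla\big(v_2^2\,\Psi(|v|^2)\big)=\big(2\Psi'v_2^2\,v_1,\ 2(\Psi+\Psi'v_2^2)\,v_2\big),\qquad v\in\R^2,\ |v|\notin\pi\N^*,
\]
where $\Psi$ and $\Psi'$ are evaluated at $|v|^2$. Consider the domains
\begin{align*}
\OB&:=\{v_2>0,\ |v|<\pi\}, & \RN&:=\{u_2>0,\ \pi u_2^2>4|u_1|\},\\
\OC&:=\{v_2<0,\ \pi<v_1<|v|<\vartheta_1,\ \Psi+\Psi'v_2^2<0\}, & \RS&:=\{u_2>0,\ \pi u_2^2<4u_1\}.
\end{align*}
The following is the solution given in \cite[\S 11]{Li21}; part (3) is due to \cite{MM17}.

\begin{theo}\label{T3}
(1) $\Lambda$ is a diffeomorphism from $\OB$ onto $\RN$, and from $\OC$ onto $\RS$. Let $v\in\OB\cup\OC$, $u=\Lambda(v)$ and $\theta=(v,0)$. Then $c_\theta$ is the unique shortest geodesic from $o$ to $g_u$, and
\begin{equation}\label{d32}
d(g_u)^2=\phi(g_u;\theta)=\frac{v_1^2}{|v|^2}+\frac{v_2^2}{\sin^2|v|}.
\end{equation}
The Hessian of $\phi(g_u;\cdot)$ at $\theta$ is negative definite if $v\in\OB$. It has two positive eigenvalues and one negative eigenvalue if $v\in\OC$.

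(2) If $\pi u_2^2=4u_1$, then $d(g_u)^2=1+\pi u_1$. Moreover $d(0,t)^2=4\pi|t|$.

(3) If $u_1>0=u_2$, exactly one point $v$ of the arc
\[
\{v_2<0<v_1,\ \pi<|v|<\vartheta_1,\ \Psi+\Psi'v_2^2=0\}
\]
satisfies $\Lambda(v)=u$, and \eqref{d32} holds for this $v$.
\end{theo}

\section{Fourier coordinates and the function $s\cot s$}\label{s3}

For $c\in\cP_x$, the function $\dot c-x$ has mean zero. So we may write
\[
\dot c(s)=x+2\sum_{k\ge1}\big((x-y_k)\cos2k\pi s-b_k\sin2k\pi s\big),\qquad y_k,b_k\in\R^q .
\]
We call $(y_k,b_k)_{k\ge1}$ the \emph{coordinates} of $c$. They depend linearly on $c$, and they range over all sequences for which $(y_k-x)$ and $(b_k)$ are square summable.

\begin{lem}\label{L1}
For $c\in\cP_x$,
\[
E(c)=|x|^2+2\sum_{k\ge1}\big(|y_k-x|^2+|b_k|^2\big),\qquad T(c)=\sum_{k\ge1}\frac{\langle\U y_k,b_k\rangle}{k\pi}.
\]
\end{lem}

\begin{proof}
The first formula is Parseval's identity. For the second, put
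\[
h(s):=c(s)-sx=\sum_k\frac{(x-y_k)\sin2k\pi s+b_k(\cos2k\pi s-1)}{k\pi}.
\]
The mean of $h$ is $\bar h=-\sum_kb_k/(k\pi)$. Skew-symmetry, an integration by parts and Parseval's identity give
\[
T(c)=\frac12\int_0^1\langle\U h,\dot h\rangle\,ds+\langle\U\bar h,x\rangle
=\sum_k\frac{\langle\U(y_k-x),b_k\rangle}{k\pi}+\sum_k\frac{\langle\U x,b_k\rangle}{k\pi}.\qedhere
\]
\end{proof}

For $\tau\in\R^m$ set
\[
L_\tau:=E-4\,\tau\cdot T,\qquad W_k:=\frac{\tU(\tau)}{k\pi},\qquad M_k:=\mathbb I_q-W_k^TW_k=\mathbb I_q-\frac{U(\tau)^2}{k^2\pi^2}.
\]
By Lemma \ref{L1},
\begin{equation}\label{sq}
L_\tau(c)=|x|^2+2\sum_{k\ge1}\big(|b_k-W_ky_k|^2+|y_k-x|^2-|W_ky_k|^2\big).
\end{equation}
Hence $c$ is a critical point of $L_\tau$ on $\cP_x$ if and only if
\begin{equation}\label{crit}
b_k=W_ky_k,\qquad M_ky_k=x\qquad\text{for all }k .
\end{equation}
On the other hand, for $h\in\cP_0$ an integration by parts gives
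\begin{equation}\label{DT}
DT(c)h=\int_0^1\langle\U c,\dot h\rangle\,ds,\qquad DL_\tau(c)h=2\int_0^1\langle\dot c-2\tU(\tau)c,\dot h\rangle\,ds .
\end{equation}
So the critical points of $L_\tau$ on $\cP_x$ are also the normal geodesics in $\cP_x$ with parameter $\tau$.

Now let $\tau\in\cV$, so that every $M_k$ is invertible. The path $c_\tau$ solves \eqref{ode} with parameter $\tau$. It ends at $x$, because $\int_0^1e^{(2s-1)\tU(\tau)}ds=\sin U(\tau)/U(\tau)$. By \eqref{crit}, it is the only critical point of $L_\tau$ on $\cP_x$. By \eqref{ctau}, it depends smoothly on $(x,\tau)$, and $E(c_\tau)=\big|\frac{U(\tau)}{\sin U(\tau)}x\big|^2$.

\begin{prop}\label{key}
Let $g=(x,t)$, $\tau\in\cV$ and $c\in\cP_x$. With $w_k:=y_k-M_k^{-1}x$, we have
\begin{equation}\label{id}
E(c)+4\,\tau\cdot(t-T(c))=\phi(g;\tau)+2\sum_{k\ge1}\big(|b_k-W_ky_k|^2+\langle M_kw_k,w_k\rangle\big).
\end{equation}
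In particular $\phi$ is smooth on $\G\times\cV$, and
\begin{equation}\label{grad}
\phi(g;\tau)=E(c_\tau)+4\,\tau\cdot(t-T(c_\tau)),\qquad\nabla_\tau\phi(g;\tau)=4\,(t-T(c_\tau)).
\end{equation}
\end{prop}

\begin{proof}
Complete the remaining square in \eqref{sq}:
\[
|y_k-x|^2-|W_ky_k|^2=\langle M_kw_k,w_k\rangle+\langle(\mathbb I_q-M_k^{-1})x,x\rangle .
\]
Euler's expansion
\begin{equation}\label{euler}
s\cot s=1-2\sum_{k\ge1}\frac{s^2}{k^2\pi^2-s^2},
\end{equation}
applied to the eigenvalues of $U(\tau)$, says that $\mathbb I_q+2\sum_k(\mathbb I_q-M_k^{-1})=U(\tau)\cot U(\tau)$. This proves \eqref{id}.

For $c=c_\tau$ the sum in \eqref{id} vanishes by \eqref{crit}, which gives the first formula in \eqref{grad}. When we differentiate that formula in $\tau$, the variation of $c_\tau$ contributes nothing, since $c_\tau$ is a critical point of $L_\tau$. This gives the second.
\end{proof}

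\section{Proof of Theorem \ref{T1}}\label{s4}

If $\tau\in\OA$, every $M_k$ is positive definite. The sum in \eqref{id} is then nonnegative, and vanishes only for $c=c_\tau$. Therefore
\begin{equation}\label{dual}
\phi(g;\tau)=\min_{c\in\cP_x}\big\{E(c)+4\,\tau\cdot(t-T(c))\big\},\quad\text{with unique minimizer }c_\tau .
\end{equation}

(1) A minimum of affine functions of $\tau$ is concave. Restricting the minimum to the paths with $T(c)=t$ gives $\phi(g;\tau)\le d(g)^2$.

(2) By \eqref{grad}, $T(c_\theta)=t$ and $E(c_\theta)=\phi(g;\theta)$. By \eqref{dual}, every other $c\in\cP_x$ with $T(c)=t$ has $E(c)>\phi(g;\theta)$. So $c_\theta$ is the unique minimizer in \eqref{dist}, and $\phi(g;\theta)$ is the maximum by (1).

(3) Let $g_n\in\OM$ tend to $g$, and let $\theta_n\in\OA$ be a critical point of $\phi(g_n;\cdot)$. We may assume that $\theta_n\to\theta\in\overline{\OA}$. Fix $0<\lambda<1$, so that $\lambda\theta\in\OA$. Concavity, (2) and $\phi(g_n;0)\ge0$ give $\phi(g_n;\lambda\theta_n)\ge\lambda\,d(g_n)^2$. In the limit, $\phi(g;\lambda\theta)\ge\lambda\,d(g)^2$. Let $\lambda\to1$ and use (1). \qed

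\begin{remark}
The contraction towards an interior point in (3) is the idea of \cite[Proposition 7.1]{Li21}, which is credited there to A. Ancona.
\end{remark}

\section{Proof of Theorem \ref{T2}}\label{s5}

(1) The only normal geodesic in $\cP_x$ with parameter $\theta$ is $c_\theta$. The claim is therefore \eqref{grad}.

\medskip

(2) For $v\in\R^m$, let $h\in\cP_0$ be the derivative of $\tau\mapsto c_\tau$ at $\theta$ in the direction $v$. Differentiating $DL_\tau(c_\tau)=0$ gives $D^2L_\theta(h,\cdot)=4\,v\cdot DT(c_\theta)$ on $\cP_0$. Hence, by \eqref{grad},
\[
\langle\He\phi(g;\theta)v,v\rangle=-4\,v\cdot DT(c_\theta)h=-2L_\theta(h).
\]
By \eqref{id} with $x=0$, the quadratic form $L_\theta$ is positive definite on $\cP_0$.

If (a) holds, take $v\ne0$ in the kernel of the Hessian. Then $h=0$, so $v\cdot DT(c_\theta)=0$. By \eqref{DT} this means $\tU(v)\dot c_\theta\equiv0$, which is (b). If (b) holds, then for some $v\ne0$ the geodesic $c_\theta$ has all the parameters $\theta+sv$, $s\in\R$, and (1) gives (c). If (c) holds, the concave function $\phi(g;\cdot)$ is constant on the segment between the two critical points, which gives (a).

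\medskip

(3) By the implicit function theorem, $\M$ is open and the critical point $\theta$ depends smoothly on $g\in\M$. So $d^2=\phi(g;\theta)$ is smooth on $\M$, and there
\[
\nabla_td^2=4\theta,\qquad\nabla_xd^2=2\,U(\theta)\cot U(\theta)\,x=2\big(\dot c_\theta(1)-\tU(\theta)x\big),
\]
the last equality by \eqref{ctau}. Define smooth maps on all of $\cS$ by
\[
\theta(g):=\tfrac14\nabla_td^2,\qquad\zeta(g):=e^{-2\tU(\theta(g))}\big(\tfrac12\nabla_xd^2+\tU(\theta(g))\,x\big).
\]
On $\M$ we have $\theta(g)\in\OA$ and $\zeta(g)=\dot c_{\theta(g)}(0)$, so $\exp(\zeta(g),2\theta(g))=g$.

Assume that $\M$ is dense. By continuity, $\theta(g)\in\overline{\OA}$ and $\exp(\zeta(g),2\theta(g))=g$ for all $g\in\cS$. The second relation shows that $g\mapsto(\zeta(g),\theta(g))$ is a local diffeomorphism. Thus $\theta(\cS)$ is an open subset of $\overline{\OA}$, and so lies in $\OA$. By (1), $\theta(g)$ is a critical point of $\phi(g;\cdot)$ for each $g\in\cS$.

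If $\theta'\in\OA$ is any critical point of $\phi(g;\cdot)$, then $d^2-\phi(\cdot\,;\theta')$ is nonnegative and vanishes at $g$, by Theorem \ref{T1}. Its $t$-gradient at $g$ is zero, so $\theta'=\theta(g)$. By (2), $g\in\M$. \qed

\section{Application: The free $2$-step group $N_{3,2}$}\label{s6}

In this group $T(c)=\sum_k(b_k\times y_k)/(k\pi)$. Rotating $c$, dilating $c$, and changing the signs of all the $b_k$ show that
\[
d(Ox,Ot)=d(x,t)=d(x,-t)=\lambda^{-1}d(\lambda x,\lambda^2t),\qquad O\in\mathrm{SO}(3),\ \lambda>0 .
\]
This is the reduction announced in Section \ref{s2}.

The matrix $U(\tau)^2$ vanishes on $\R\tau$ and equals $|\tau|^2$ on $\tau^\perp$. So $\OA=\{|\tau|<\pi\}$, $\cV=\{|\tau|\notin\pi\N^*\}$ and
\[
\phi(g_u;\tau)=1+u_1\tau_1+u_2\tau_2-(\tau_2^2+\tau_3^2)\,\Psi(|\tau|^2).
\]
Suppose that $u_2\ne0$ and that $\theta\in\cV$ is a critical point of this function. With $K:=2\Psi+2\Psi'(\theta_2^2+\theta_3^2)$ we get $K\theta_2=u_2$ and $K\theta_3=0$, so $\theta_3=0$. The critical points are therefore the points $\theta=(v,0)$ with $\Lambda(v)=u$. At such a point,
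\begin{equation}\label{hess}
\He\phi(g_u;\theta)=-\begin{pmatrix}D\Lambda(v)&0\\0&2(\Psi+\Psi'v_2^2)\end{pmatrix}.
\end{equation}

By \eqref{euler}, $\Psi(z)=2\sum_k(k^2\pi^2-z)^{-1}$. Thus $\Psi'>0$ away from the poles, and within $[0,4\pi^2)$ the function $\Psi$ is negative exactly on $I:=(\pi^2,\vartheta_1^2)$. The estimates in the next proof follow \cite[Lemmas 3.3 and 3.4]{Li21}.

\begin{lem}\label{Lpsi}
On $[0,\pi^2)$ we have $\Psi^2>2\Psi'$. On $I$, the function $\ell:=-\Psi/\Psi'$ satisfies
\[
\Psi^2<2\Psi',\qquad0<\ell<z-\pi^2,\qquad|\ell'|<1,\qquad\ell<\pi^2 .
\]
\end{lem}

\begin{proof}
Put $a_k=|k^2\pi^2-z|^{-1}$. On $[0,\pi^2)$, $\Psi^2=4(\sum a_k)^2>4\sum a_k^2=2\Psi'$. On $I$, the inequality $\Psi<0$ means $\sum_{k\ge2}a_k<a_1$, which implies $\sum_{k\ge2}a_k^3<a_1^3$. Hence
\[
0<-\Psi<2a_1,\qquad\Psi'>2a_1^2,\qquad0<-\Psi''<4a_1^3 .
\]
This gives the first two claims on $I$, and also $\ell'+1=\Psi\Psi''/\Psi'^2\in(0,2)$. Since $\ell(\vartheta_1^2)=0$, it follows that $\ell<\vartheta_1^2-z$. Adding this to $\ell<z-\pi^2$ gives $2\ell<\vartheta_1^2-\pi^2<\frac54\pi^2$.
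\end{proof}

\subsection{The parameter of a shortest geodesic}

We use the Lagrange multiplier rule in its second order form. Suppose that $c$ minimizes $E$ on a level set of a map $F$ with values in $\R^n$, that $F$ is smooth near $c$, and that $DF(c)$ is onto. Then $c$ is a critical point of $E-\mu\cdot F$ for a unique $\mu\in\R^n$, and $D^2(E-\mu\cdot F)(c)\ge0$ on $\ker DF(c)$.

\begin{prop}\label{loc}
Let $u_1\ge0$ and $u_2>0$, and let $c$ be a shortest geodesic from $o$ to $g_u$. Then one of the following holds:

(i) $c=c_{(v,0)}$ for some $v\in\OB\cup\OC$ with $\Lambda(v)=u$;

(ii) $\pi u_2^2=4u_1$ and $E(c)=1+\pi u_1$.
\end{prop}

\begin{proof}
\emph{Step 1.} If $DT(c)$ were not onto, \eqref{DT} would show that $c$ stays on a line through $0$, and then $T(c)=0$. So $DT(c)$ is onto, and $c$ is a critical point of $L_\theta$ for some $\theta\in\R^3$. That is, \eqref{crit} holds with $\tau=\theta$ and $x=e_1$. Put $r=|\theta|$.

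(a) If $r\notin\pi\N^*$, then $c=c_\theta$, and $\theta$ is a critical point of $\phi(g_u;\cdot)$ by \eqref{grad}. So $\theta=(v,0)$ with $\Lambda(v)=u$. In particular $\theta_2\ne0$ and $\theta_1\ge0$.

(b) If $r=j\pi$ with $j\in\N^*$, then $M_j$ is the orthogonal projection onto $\R\theta$. So \eqref{crit} gives $\theta=\pm j\pi e_1$, $y_j=e_1+w$ with $w\perp e_1$, $b_j=\pm w\times e_1$, and $(y_k,b_k)=(e_1,0)$ for $k\ne j$. Hence
\[
(u_1,u_2,0)=\frac4{j\pi}\,b_j\times y_j=\pm\frac4{j\pi}\big(|w|^2e_1-w\big).
\]
It follows that $w$ is a nonzero multiple of $e_2$, that the sign is $+$, that $j\pi u_2^2=4u_1$, and that $E(c)=1+4|w|^2=1+j\pi u_1$.

In both cases, $\theta$ and all the $y_k$ lie in the plane $\Pi:=e_3^\perp$, and all the $b_k$ lie in $\R e_3$.

\emph{Step 2.} For $\eta\in\R^2$, let $h\in\cP_0$ have the coordinates $(\eta_ke_3,\ \eta_kW_ke_3)$ for $k=1,2$, and zero for $k\ge3$. Since $W_ke_3\in\Pi$,
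\[
4\,DT(c)h=\sum_{k=1}^2\frac{4\eta_k}{k\pi}\big((W_ke_3)\times y_k+b_k\times e_3\big)=\lambda(\eta)\,e_3
\]
for a linear form $\lambda$ on $\R^2$.

By invariance under rotations about $e_1$, the path $c$ minimizes $E$ on $\cP_{e_1}$ even under the weaker constraint
\[
F:=4\Big(T_1,\sqrt{T_2^2+T_3^2}\Big)=u .
\]
As $u_2>0$, the map $F$ is smooth near $c$, and $DF(c)=4(DT_1(c),DT_2(c))$. This differential is onto and vanishes on $h$, and the multiplier is $\mu=(\theta_1,\theta_2)$. Along $c+\varepsilon h$, the Lagrangian $E-\mu\cdot F=L_\theta-\theta_2(F_2-4T_2)$ equals
\[
L_\theta(c)+\varepsilon^2\Big(L_\theta(h)-\frac{\theta_2\,\lambda(\eta)^2}{2u_2}\Big)+O(\varepsilon^3).
\]
Computing $L_\theta(h)$ from \eqref{sq}, we obtain from the second order condition
\begin{equation}\label{second}
2\Big(1-\frac{r^2}{\pi^2}\Big)\eta_1^2+2\Big(1-\frac{r^2}{4\pi^2}\Big)\eta_2^2\ \ge\ \frac{\theta_2}{2u_2}\,\lambda(\eta)^2\qquad\text{for all }\eta\in\R^2 .
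\end{equation}

\emph{Step 3.} If $\theta_2\ge0$, the choice $\eta=(1,0)$ gives $r\le\pi$. So in case (a) we have $v\in\OB$. In case (b), where $\theta_2=0$, we have $j=1$, which is (ii).

If $\theta_2<0$, we are in case (a). Choosing $\eta\ne0$ with $\lambda(\eta)=0$ in \eqref{second} excludes $r>2\pi$, so $r<2\pi$. From $u_2>0$ we get $\Psi+\Psi'v_2^2<0$. Hence $r^2\in I$ and $v_2^2<\ell(r^2)$. By Lemma \ref{Lpsi}, $v_1^2>r^2-\ell(r^2)>\pi^2$. So $v\in\OC$.
\end{proof}

\subsection{The map $\Lambda$}

\begin{prop}\label{inj}
$\Lambda$ maps $\OB$ injectively into $\RN$, and $\OC$ injectively into $\RS$. Moreover $D\Lambda$ is positive definite on $\OB$, and $\det D\Lambda<0$ on $\OC$.
\end{prop}

\begin{proof}
Let $v\in\OB$ and $u=\Lambda(v)$. Then $u_2>2\Psi v_2>0$, and Lemma \ref{Lpsi} gives $4|u_1|\le4\pi\Psi^2v_2^2<\pi u_2^2$. The geodesic $c_{(v,0)}$ does not stay on a line, since $T(c_{(v,0)})\ne0$, so it is not abnormal. By Theorem \ref{T2}(2), $(v,0)$ is the only critical point of the concave function $\phi(g_u;\cdot)$ in $\OA$, and it is nondegenerate. In view of \eqref{hess}, this proves the claims on $\OB$.

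On $\OC$ we use the coordinates $z=|v|^2$ and $\kappa=v_2^2/\ell(z)$, so that
\[
v_1=\sqrt{z-\kappa\ell},\qquad v_2=-\sqrt{\kappa\ell}.
\]
Since $z-\ell>\pi^2$, they identify $\OC$ with the rectangle $I\times(0,1)$. With $u=\Lambda(v)$ and $\rho:=u_2^2/u_1$, we find
\begin{equation}\label{coord}
u_1=2\kappa|\Psi|\,v_1,\qquad u_2=2(1-\kappa)|\Psi|\sqrt{\kappa\ell},\qquad\rho=\frac{2(1-\kappa)^2\,|\Psi|\,\ell}{v_1}.
\end{equation}
As $|\Psi|\ell=\Psi^2/\Psi'<2$ and $v_1>\pi$, we have $\rho<4/\pi$, that is, $u\in\RS$.

Next, $(\log|\Psi|)'=-1/\ell$, while $|\ell'|<1$ and $\ell<\pi^2<v_1^2$ by Lemma \ref{Lpsi}. Therefore
\begin{align*}
\partial_z\log u_1&=-\frac1\ell+\frac{1-\kappa\ell'}{2v_1^2}<0,&
\partial_\kappa\log u_1&=\frac1\kappa-\frac\ell{2v_1^2}>0,\\
\partial_z\log\rho&=-\frac{1-\ell'}\ell-\frac{1-\kappa\ell'}{2v_1^2}<0,&
\partial_\kappa\log\rho&=-\frac2{1-\kappa}+\frac\ell{2v_1^2}<0 .
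\end{align*}
Take distinct points $(z,\kappa)$ and $(z',\kappa')$ of the rectangle, with $z\le z'$. If $\kappa\le\kappa'$, then $\rho$ takes different values at them. If $\kappa>\kappa'$, then $u_1$ does. So $\Lambda$ is injective on $\OC$.

The four signs also show that $(z,\kappa)\mapsto(\log u_1,\log\rho)$ has positive Jacobian determinant. The map $u\mapsto(\log u_1,\log\rho)$ has determinant $2/(u_1u_2)>0$, and $v\mapsto(z,\kappa)$ has determinant $4v_1v_2/\ell<0$. Hence $\det D\Lambda<0$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

(1) Let $u\in\RN\cup\RS$ with $u_1\ge0$, and let $c$ be any shortest geodesic to $g_u$. Alternative (ii) of Proposition \ref{loc} is excluded, so $c=c_{(v,0)}$ with $v\in\OB\cup\OC$ and $\Lambda(v)=u$. By Proposition \ref{inj}, this $v$ is unique, and it lies in $\OB$ or $\OC$ according as $u$ lies in $\RN$ or $\RS$. So $c$ is unique. Since $\Lambda(-v_1,v_2)=(-u_1,u_2)$, the points of $\RN$ with $u_1<0$ are attained as well, and Theorem \ref{T1}(2) applies to them. Thus the two maps are bijective local diffeomorphisms.

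Formula \eqref{d32} is the value of $E(c_\theta)$ given by Theorem \ref{T2}(1). The signature of the Hessian follows from \eqref{hess} and Proposition \ref{inj}: on $\OC$, the symmetric matrix $D\Lambda$ has one eigenvalue of each sign, and $\Psi+\Psi'v_2^2<0$.

(2) For $u=0$ the segment from $0$ to $e_1$ is shortest. Otherwise we may take $u_2>0$. Proposition \ref{inj} then excludes alternative (i) of Proposition \ref{loc}, so (ii) holds.

Theorem \ref{T1}(1) gives $d(0,t)^2\ge4\pi|t|$. Equality is attained by the loop whose only nonzero coordinates $y_1,b_1$ are orthogonal, of equal length, and satisfy $b_1\times y_1=\pi t$.

(3) The arc is the side $\kappa=1$ of the rectangle. The formulas \eqref{coord} and the inequality $\partial_z\log u_1<0$ remain valid there. So $u_2=0$ on the arc, and $u_1=2|\Psi|\sqrt{z-\ell}$ decreases strictly from $+\infty$ to $0$ as $z$ runs over $I$. Finally, let $\kappa\to1$ in \eqref{d32} and use the continuity of $d$. \qed

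\end{document}
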